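# Quantum frequency conversion at the efficiency–noise limit with side-fed lithium niobate waveguides

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Lithium niobate on insulator (LNOI) has become a leading platform for quantum frequency conversion (QFC). Its converters are limited by propagation loss and by the photons that the pump scatters into the signal band. In this work, we determine the exact trade-off between conversion efficiency and Raman noise, and design a waveguide that reaches it. Any passive upconverter of efficiency $\eta$, resonant or not, adds at least $n_0\eta^2/(1-\eta)$ noise photons per mode, where $n_0$ is a constant of the poled waveguide. A single-pass core fed gradually from low-loss side guides approaches this bound at every efficiency. By contrast, every conventional end-pumped waveguide exceeds it at high efficiency by a factor of at least 2.47, or 4.93 for equal signal and sum-frequency losses, whatever its length, power and poling. With the parameters of the first low-noise LNOI converter and the same pump power, the design keeps the 73% efficiency, lowers the Raman noise 3.0-fold, and lowers the dominant second-harmonic-mediated noise at least 2.6-fold. All results are analytical consequences of a coupled-mode model. No experiment or simulation is reported.

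## 1. INTRODUCTION

QFC links telecom photons to quantum memories and to silicon single-photon avalanche photodiodes (SPADs). In periodically poled lithium niobate, a long-wavelength pump avoids direct spontaneous parametric down-conversion (SPDC) into the signal band, but anti-Stokes Raman scattering remains [1,2]. Wang et al. brought this scheme to LNOI nanophotonics and obtained an internal efficiency of 73% with an on-chip noise count rate (NCR) of 900 counts per second (cps) [3]. Their main noise source was second-harmonic generation (SHG) of the pump followed by SPDC.

Later work has improved the waveguide and its surroundings. Gao et al. reduced the propagation loss and reached a waveguide efficiency of 90.1% and a system detection efficiency (DE) of 70.2% at 854 cps [4]. Yang et al. tuned a down-converter away from its SPDC noise peaks [5], and Fan optimized the poling of cascaded converters for low pump power [6]. In these devices the pump and signal enter together at one end. A cavity for the converted mode lowers the noise, but only within its resonances [7]. Noise trade-offs are familiar for cavity transducers [8]. To our knowledge, however, the lowest noise that a given poled waveguide allows at a given efficiency has not been determined.

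In this work, we derive that limit for arbitrary passive circuits and show that a non-resonant, side-fed waveguide attains it. We also prove that no end-pumped waveguide can attain it at efficiencies of 60% or more. This class contains the converters of Refs. [3,4] and all their chirped, apodized or lengthened variants. The comparisons are made at equal waveguide parameters, and we do not claim a measured record.

Two ingredients are borrowed. The noise integral follows the distributed-source models of Refs. [2,5,9]. Shaping a coupling to obtain an exponential mode, with a constant section where the coupling saturates, is known from state transfer between resonators [10,11].

## 2. CHIP DESIGN AND ANALYSIS

In this part, we set up the model and solve the side-fed converter in closed form. The noise limit is then derived and compared with end pumping. Finally, the effect on a heralded single-photon source is estimated.

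### A. Design and Model

The chip has a poled core between two separate feed guides, one for the pump and one for the signal. The sum-frequency (SF) light stays in the core. The pump and the signal each follow one supermode adiabatically, and the local geometry sets how much of each lies in the core.

Let $P(z)$ be the pump power in the core and $p(z)\le1$ the fraction of the signal power in the core. A conventional waveguide has $p=1$. We assume that the signal feed carries no pump, and that light scattered in the pump feed does not enter the signal supermode. Loss in the signal feed is neglected at first and restored in Section 3.

For an undepleted pump, the signal and SF operators obey

$$\frac{d\hat a}{dz}=-\frac{\alpha_s p}{2}\hat a-\kappa^*\hat b+\hat\xi,\qquad \frac{d\hat b}{dz}=-\frac{\alpha_f}{2}\hat b+\kappa\hat a, \tag{1}$$

together with vacuum inputs that accompany the losses. Here $\alpha_s$ and $\alpha_f>0$ are the power attenuation coefficients of the core. With the normalized efficiency $\eta_{nor}$, we define $K=\sqrt{\eta_{nor}P}$. Any poling pattern and phase mismatch is described by a complex coupling with

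$$|\kappa|\le K\sqrt p .$$

Equality holds for ideal first-order poling.

The source $\hat\xi$ is spatially uncorrelated and emits $pR$ photons per mode and per unit length, where

$$R(z)=rP+r_2P^2+r_3\int_0^zP^2\,dz'. \tag{2}$$

The first term is Raman scattering. The other two model SHG-SPDC, averaged over poling errors. The second comes from the phase-mismatched harmonic that follows the pump locally, and the third from the harmonic that accumulates through random domain-wall errors. The nonnegative coefficients $r$, $r_2$ and $r_3$ need not be known for the comparisons below.

We trace the detected SF mode backward. Let $x=L-z$ be the distance from the output, and let $u,v$ solve

$$u'=-\frac{\alpha_s p}{2}u+\kappa v,\qquad v'=-\frac{\alpha_f}{2}v-\kappa^*u,\qquad u(0)=0,\quad v(0)=1. \tag{3}$$

Equations (1) and (3) give $d(u\hat a+v\hat b)/dz=u\hat\xi$, apart from vacuum terms. The efficiency and the number of noise photons per output mode are therefore

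$$\eta=|u(L)|^2,\qquad n=\frac{r}{\eta_{nor}}N_1+\frac{r_2N_2+r_3N_3}{\eta_{nor}^2}, \tag{4}$$

where

$$N_1=\int_0^L K^2p|u|^2dx,\qquad N_2=\int_0^L K^4p|u|^2dx,\qquad N_3=\int_0^L K^4(x)\int_0^x p|u|^2dx'\,dx. \tag{5}$$

The NCR in a narrow filter of bandwidth $B$ is $nB$. If a design lowers all three $N_j$, it lowers the total noise for any mixture of the three mechanisms.

### B. Frequency Conversion Performance

The core is phase matched throughout and has two sections.

The output section, $0\le x\le x_0$, is uniform, with $p=1$, $P=P_m$ and $\kappa=K_m=\sqrt{\eta_{nor}P_m}$. Let $u_0,v_0$ be the fields at $x_0$. We choose $x_0$ so that $u,v>0$ on $(0,x_0]$ and $K_mv_0\ge\alpha_su_0$, and we define

$$g=\frac{K_mu_0}{v_0},\qquad \gamma=\alpha_f+2g,\qquad s(x)=e^{-\gamma(x-x_0)/2}.$$

In the feeding section, $x_0\le x\le L$, we set

$$P=P_m s,\qquad p=\frac{u_0^2\,s}{u^2}, \tag{6}$$

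where $u$ is the explicit function

$$u^2=u_0^2+\frac{2gv_0^2}{\gamma}(1-s^2)-\frac{2\alpha_su_0^2}{\gamma}(1-s). \tag{7}$$

This $u$, together with $v=v_0s$, solves Eq. (3). Indeed, Eq. (6) gives

$$\kappa u=K_mu_0s=gv. \tag{8}$$

The second equation in (3) then reads $v'=-\gamma v/2$. The first becomes $(u^2)'=2gv_0^2s^2-\alpha_su_0^2s$, whose integral is Eq. (7). The design satisfies $p\le1$, because

$$u^2-u_0^2s=(1-s)\left[u_0^2+\frac{2gv_0^2(1+s)-2\alpha_su_0^2}{\gamma}\right]\ge0$$

when $gv_0^2=K_mu_0v_0\ge\alpha_su_0^2$. The efficiency is Eq. (7) evaluated at $x=L$.

In the forward direction, the pump thus enters the core at an exponentially rising rate, and the signal is moved into the core as it is needed. The nonlinear drive stays proportional to the SF amplitude.

For equal losses $\alpha_s=\alpha_f=\alpha$, the uniform section has

$$u=e^{-\alpha x/2}\sin K_mx,\qquad v=e^{-\alpha x/2}\cos K_mx,$$

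so that $g=K_m\tan\theta_0$ with $\theta_0=K_mx_0$. Taking $x_0=L$ recovers the usual law $\eta=e^{-\alpha L}\sin^2K_mL$, which is the form used to fit the data in Refs. [3,4].

A residual phase mismatch $\Delta(x)$ adds a term $i\Delta v$ to the equation for $v$. The perturbed propagator does not increase $|u|^2+|v|^2$. By variation of constants, the field at $x=L$ therefore changes by at most $\int|\Delta||v|dx$, and

$$\sqrt{\eta_\Delta}\ \ge\ \sqrt\eta-\max|\Delta|\left(x_0+\frac{2v_0}{\gamma}\right). \tag{9}$$

The acceptance bandwidth is set by phase matching, and no resonance has to be locked.

### C. Noise Analysis

**Limit for all passive converters.** Consider any number of pumped sections with the parameters $\eta_{nor}$, $r$ and $\alpha_f$. They may be connected by arbitrary passive, linear, time-invariant elements that do not mix the frequency bands, including couplers, mirrors, rings and delay lines. For any pump distribution and poling,

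$$n\ \ge\ \frac{r}{\eta_{nor}}N_1\ \ge\ n_0\frac{\eta^2}{1-\eta},\qquad n_0=\frac{r\alpha_f}{4\eta_{nor}}. \tag{10}$$

To prove this, we trace the detected mode backward through the whole circuit. Equation (3) holds in each section, with boundary values supplied by the rest of the circuit. Each linear element acts by its transposed scattering matrix, which is again passive. Define

$$\Phi=\int2\,\mathrm{Re}(\kappa vu^*)\,dx,\qquad V=\int|v|^2dx,$$

where these integrals, like $N_1$, run over all sections. By Eq. (3), $\Phi$ is the net flux transferred from the SF band to the signal band.

The traced field starts with unit flux in the SF band and none in the signal band. Flux balance in the two bands gives

$$\Phi+\alpha_fV\le1,\qquad \eta\le\Phi .$$

Since $|\kappa|^2\le K^2p$, the Cauchy–Schwarz inequality gives

$$\Phi^2\le4N_1V\le\frac{4N_1(1-\Phi)}{\alpha_f}.$$

The function $\Phi^2/(1-\Phi)$ increases on $[0,1)$. Hence $N_1\ge\alpha_f\eta^2/[4(1-\eta)]$, which is Eq. (10).

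**The side-fed waveguide attains the limit.** Equality in the Cauchy–Schwarz step requires the drive to be proportional to $v$, which is the condition imposed in Eq. (8). Define

$$U_0=\int_0^{x_0}u^2dx,\qquad W_0=\int_0^{x_0}(x_0-x)u^2dx .$$

In the feeding section, $K^2=K_m^2s$ and $pu^2=u_0^2s$. Extending the integrals in Eq. (5) to infinity gives

$$N_1\le K_m^2\left(U_0+\frac{u_0^2}{\gamma}\right),\qquad N_2\le K_m^4\left(U_0+\frac{2u_0^2}{3\gamma}\right),\qquad N_3\le K_m^4\left(W_0+\frac{U_0}{\gamma}+\frac{2u_0^2}{3\gamma^2}\right). \tag{11}$$

Now fix $g$ and increase $K_m$. In the uniform section, the ratio $h=u/v$ obeys

$$h'=K_m(1+h^2)+\frac{\alpha_f-\alpha_s}{2}h .$$

For large $K_m$, we have $h'\ge K_m/2$ until $h$ reaches $g/K_m$. Therefore $x_0\le2g/K_m^2\to0$. On this interval $K_mu\le gv\le g$, so $v_0\to1$, $u_0\to0$ and $K_m^2U_0\le g^2x_0\to0$. Letting also $L\to\infty$ in Eqs. (7) and (11), we obtain

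$$\eta\to\frac{2g}{\alpha_f+2g},\qquad N_1\to\frac{g^2}{\alpha_f+2g}=\frac{\alpha_f}{4}\frac{\eta^2}{1-\eta}. \tag{12}$$

Every $\eta\in(0,1)$ is obtained for some $g$. Equation (10) is thus the exact Raman-noise limit for any $\alpha_s$, and no resonator can improve on the single-pass design.

Only the product $Pp$ enters $N_1$. If $\alpha_s$ is negligible, the signal feed can therefore be omitted and the whole taper placed on the pump. When SHG-SPDC matters, a moderate $P_m$ should be used, because $N_2$ and $N_3$ grow without bound as $P_m\to\infty$.

**End-pumped waveguides cannot attain it.** Consider a single-pass waveguide with $p=1$, whose pump is constant or decays along the propagation direction. Its length, pump power and poling are arbitrary. We show that

$$N_1\ \ge\ G(\eta)\,\frac{\alpha_f}{4}\frac{\eta^2}{1-\eta},\qquad G(\eta)=\frac{\pi A}{\eta}+\frac{\alpha_s}{\alpha_f}\left(\frac{2A}{\eta}\right)^2, \tag{13}$$

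where

$$A=\tfrac12\left[\arcsin\sqrt\eta-\sqrt{\eta(1-\eta)}\right].$$

The quantity $|u|^2+|v|^2$ decreases from 1 and ends at a value of at least $\eta$. For each $y\in[0,\sqrt\eta]$, take the first point at which $|u|=y$. At that point,

$$\sqrt{\eta-y^2}\le|v|\le\sqrt{1-y^2}.$$

The value $K(y)$ at that point is nondecreasing in $y$, because $x$ runs toward the pump input.

Since $|u|'\le K|v|$, raising the running maximum of $|u|$ by $dy$ takes a length of at least $dy/(K|v|)$. Keeping only these parts of the waveguide gives

$$N_1\ge\int_0^{\sqrt\eta}Kc\,dy,\qquad 1-\eta\ge\int_0^L\left(\alpha_s|u|^2+\alpha_f|v|^2\right)dx\ge\int_0^{\sqrt\eta}\frac{w}{K}\,dy,$$

with

$$c=\frac{y^2}{\sqrt{1-y^2}},\qquad w=\alpha_sc+\alpha_f\sqrt{\eta-y^2}.$$

Both $K$ and $c/w$ are nondecreasing. Chebyshev's integral inequality with weight $w$ and the Cauchy–Schwarz inequality give, respectively,

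$$\int Kc\ \ge\ \frac{\int Kw\,\int c}{\int w},\qquad \int Kw\int\frac wK\ \ge\ \left(\int w\right)^2 .$$

Together they yield

$$N_1(1-\eta)\ \ge\ \int c\int w=A\left(\alpha_sA+\frac{\pi\eta\alpha_f}{4}\right),$$

which is Eq. (13).

The function $A$ is convex with $A(0)=0$, so $G$ increases with $\eta$. It exceeds 1 for all $\eta\ge0.6$, and

$$G(0.73)\ge1.24+0.63\frac{\alpha_s}{\alpha_f},\qquad G(0.90)\ge1.65+1.11\frac{\alpha_s}{\alpha_f},\qquad G(1)=\frac{\pi^2}{4}\left(1+\frac{\alpha_s}{\alpha_f}\right). \tag{14}$$

The last value is asymptotically exact. A short uniform grating with $KL=\pi/2$ has $N_1\simeq\pi K/4$ and $1-\eta\simeq\pi(\alpha_s+\alpha_f)/(4K)$.

**Finite power and SHG-SPDC noise.** We now use the chip of Ref. [3], with $\eta_{nor}=28.37\ \mathrm{W^{-1}cm^{-2}}$ and $L=0.53$ cm. Attributing its 73% maximum to equal signal and SF losses gives $\alpha=0.594\ \mathrm{cm^{-1}}$. Pump attenuation is neglected for both designs. The side-fed converter uses the same core, with $\theta_0=\pi/6$ and $L=1.5$ cm.

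Table 1 lists the values of Eqs. (5), (7) and (11). Only elementary integrals of $e^{-\alpha x}\sin^2K_mx$ are needed. For example, the side-fed design at 240 mW has

- $K_m=2.609\ \mathrm{cm^{-1}}$, $\gamma=3.607\ \mathrm{cm^{-1}}$ and $x_0=0.201$ cm;
- $u_0^2=0.2219$ and $v_0^2=0.6658$;
- $U_0=0.01589$ cm and $W_0=0.00083\ \mathrm{cm^2}$.

Table 1. Calculated efficiency and noise integrals for the core of Ref. [3]. Side-fed noise entries are the upper bounds of Eq. (11).

| Design | Pump (mW) | $\eta$ | $N_1$ (cm⁻¹) | $N_2$ (cm⁻³) | $N_3$ (cm⁻²) |
|---|---|---|---|---|---|
| End-pumped | 240 | 70.5% | 1.25 | 8.53 | 1.35 |
| Side-fed | 240 | 70.7% | 0.527 | 2.64 | 0.770 |
| End-pumped | 310 | 73.0% | 1.87 | 16.5 | 2.72 |
| Side-fed | 310 | 73.6% | 0.617 | 3.98 | 1.04 |
| Side-fed | 600 | 80.0% | 0.913 | 11.4 | 2.22 |

At 240 mW, the three noise terms fall by factors of about 2.4, 3.2 and 1.8. At 310 mW, they fall by 3.0, 4.1 and 2.6. Neither case costs efficiency or pump power. The last row reaches 80% with every noise term below that of the end-pumped chip at 73%. Simply lengthening the uniform chip to 1.5 cm would instead cap its efficiency at 41%.

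The noise model can be checked against Ref. [3]. Neglecting loss and writing $\theta=KL$, a uniform waveguide has

$$N_1\propto P\left(1-\frac{\sin2\theta}{2\theta}\right),\qquad N_2\propto PN_1,\qquad N_3\propto P^2\left(1-\frac{\sin^2\theta}{\theta^2}\right).$$

At 240 mW, their logarithmic slopes with respect to $P$ are 1.61, 2.61 and 2.75. The measured slope of about 2.3 then implies an SHG-SPDC share of 60–69%. This agrees with the separate finding of Ref. [3] that the share exceeds one half.

If the reported 900 cps is assigned to this operating point, Table 1 projects about 310–460 cps for the side-fed chip. For an arbitrary mixture of the three terms, the projection is below 520 cps.

### D. QFC of Heralded Single-Photon Source

The converter acts as a beam splitter of transmission $\eta$ with added noise $n$. The two quantities optimized above therefore also determine how well photon statistics are preserved.

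In a coincidence window spanning many modes, the noise is approximately Poissonian and independent of the herald. Let $\epsilon$ be the ratio of noise counts to converted counts. Adding the factorial moments of the two contributions gives

$$g^{(2)}_{out}=\frac{g^{(2)}_{in}+2\epsilon+\epsilon^2}{(1+\epsilon)^2}. \tag{15}$$

Reference [3] measured a rise from 0.14 to 0.23 and attributed it to converter noise, which corresponds to $\epsilon=0.057$. Under that attribution, the reduction to 310–460 cps would give $g^{(2)}_{out}\approx0.17$–$0.19$.

## 3. UPCONVERSION SPD and DISCUSSION

We next consider an upconversion single-photon detector (SPD) with input transmission $T_{in}$, combined output transmission and SPAD efficiency $T_{out}$, and intrinsic dark count rate $D_0$. For a narrow filter, Eq. (10) gives

$$\mathrm{DE}=T_{in}\eta T_{out},\qquad \mathrm{NCR}\ \ge\ D_0+T_{out}B\,n_0\frac{\eta^2}{1-\eta}. \tag{16}$$

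The side-fed design approaches equality when Raman scattering dominates. With the coupling and filters of Ref. [3] unchanged and $D_0=60$ cps, Table 1 projects a fall from 300 cps to about 140–185 cps at the same DE of 8.7%.

The detector of Ref. [4] is end-pumped and has $\eta\ge0.90$. By Eq. (14), its Raman noise is at least 1.65 times the limit for its own core, or 2.76 times for equal losses. No change of length, power or poling that keeps this efficiency can bring it below those factors.

That chip is restricted to 1 cm by film-thickness variation, so a design of unchanged length is also useful. We take equal losses, keep $p=1$, and taper only the pump. In terms of the accumulated angle $\theta=\int_0^x\kappa\,dx'$, we set

$$\kappa=K_m\min\left(1,\frac{\sin\theta_0}{\sin\theta}\right),\qquad 0\le\theta\le\frac{\pi}{2}.$$

Then $K_mL=\theta_0+\cot\theta_0$, and the efficiency is $e^{-\alpha L}$, exactly as for uniform pumping. Up to factors between $e^{-\alpha L}$ and 1, the noise integrals are

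$$N_1=\int_0^{\pi/2}\!\kappa\sin^2\theta\,d\theta,\qquad N_2=\int_0^{\pi/2}\!\kappa^3\sin^2\theta\,d\theta,\qquad N_3=\int_0^{\pi/2}\!\kappa^3(\theta)\int_0^\theta\frac{\sin^2\phi}{\kappa(\phi)}\,d\phi\,d\theta. \tag{17}$$

Elementary integration gives the values in Table 2. At the 0.1 dB/cm quoted in Ref. [4], the omitted factors differ from 1 by at most 2.3%. The taper lowers all three terms at unchanged length and efficiency, at the cost of 2.06 times the peak pump power.

Table 2. Noise integrals at equal length and full conversion.

| Pump profile | $N_1L$ | $N_2L^3$ | $N_3L^2$ |
|---|---|---|---|
| Uniform | 1.234 | 3.044 | 0.905 |
| Tapered, $\theta_0=\pi/6$ | 1.079 | 2.409 | 0.509 |

Several practical conditions apply to the side-fed design.

First, the signal feed must have low loss. Suppose its attenuation is $\alpha_b$ and $p$ is readjusted to keep $pu^2$ unchanged. The noise is then unchanged, and $\eta$ falls by at most $\alpha_bL$ because $u^2\le1$. At the 2.7 dB/m demonstrated in passive LNOI [12], this is less than one percentage point for Table 1.

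Second, the poling must follow the local propagation constants of the supermodes, for which adapted poling [13] is a natural method. The longer interaction also tightens the phase-matching tolerance. For the 240 mW design, Eq. (9) guarantees at least half the peak efficiency for $|\Delta|\le0.37\ \mathrm{cm^{-1}}$. With the dispersion of Ref. [3], this conservative bound corresponds to a signal bandwidth of 0.7 nm, compared with the 0.29 nm selected by its etalon.

Third, Eq. (2) omits noise emitted directly into the SF band, and it does not describe accidental SPDC minima of an individual chip. The count-rate projections depend on these effects being small. The transverse layout that realizes Eq. (6) also remains to be designed and tested.

## 4. CONCLUSION

In conclusion, we have shown that the Raman noise of a passive frequency upconverter is at least $n_0\eta^2/(1-\eta)$, and that a side-fed single-pass waveguide approaches this value at every efficiency. End-pumped waveguides miss the limit by a factor that tends to $(\pi^2/4)(1+\alpha_s/\alpha_f)$ at high efficiency. For the LNOI core of Ref. [3], an explicit design lowers both Raman and SHG-SPDC noise at unchanged pump power and efficiency. With more pump power, it raises the efficiency from 73% to 80% while still adding less noise. These results hold within the stated coupled-mode model and await an experimental test.

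## REFERENCES

1. J. S. Pelc et al., "Long-wavelength-pumped upconversion single-photon detector at 1550 nm: performance and noise analysis," Opt. Express **19**, 21445 (2011).
2. J. S. Pelc et al., "Influence of domain disorder on parametric noise in quasi-phase-matched quantum frequency converters," Opt. Lett. **35**, 2804 (2010).
3. X. Wang et al., "Quantum frequency conversion and single-photon detection with lithium niobate nanophotonic chips," arXiv:2209.08484.
4. B.-F. Gao et al., "Non-cryogenic near-infrared single-photon detection with 70% system efficiency," arXiv:2612.38118.
5. Y. Yang et al., "High-performance quantum frequency conversion from ultraviolet to telecom band," arXiv:2603.01745.
6. L. Fan, "Optimal quasi-phase matching design for cascaded frequency conversion," arXiv:2611.40207.
7. S. Murakami et al., "Low-noise quantum frequency conversion with cavity enhancement of the converted mode," Optica Quantum (2025).
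8. E. Zeuthen, A. Schliesser, A. S. Sørensen, and J. M. Taylor, "Figures of merit for quantum transducers," arXiv:1610.01099.
9. N. Maring et al., "Quantum frequency conversion of memory-compatible single photons from 606 nm to the telecom C-band," arXiv:1801.03727.
10. J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, "Quantum state transfer and entanglement distribution among distant nodes in a quantum network," Phys. Rev. Lett. **78**, 3221 (1997).
11. E. A. Sete, E. Mlinar, and A. N. Korotkov, "Robust quantum state transfer using tunable couplers," arXiv:1411.7103.
12. M. Zhang et al., "Monolithic ultra-high-Q lithium niobate microring resonator," Optica **4**, 1536 (2017).
13. P.-K. Chen et al., "Adapted poling to break the nonlinear efficiency limit in nanophotonic lithium niobate waveguides," Nat. Nanotechnol. **19**, 44 (2024).
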